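\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ga}{\gamma}
\newcommand{\mi}{\hat\mu}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\smallskip\par}

\begin{document}

\title[Multiplicity of closed Reeb orbits: a short proof]{A short proof of the Abreu--Macarini\\ multiplicity theorem for closed Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed contact manifold whose positive equivariant symplectic homology is periodic and lacunary. Abreu and Macarini proved that a non-degenerate contact form on $M$ satisfying weak index conditions has at least $r_M$ simple closed Reeb orbits, where $r_M$ is read off from this homology, and that equality holds exactly for lacunary forms. We give a short proof of their theorem. It rests on one identity, obtained by reversing the order of the iterates of each orbit, which expresses a signed count of the simple orbits through two truncated Euler characteristics. The argument handles both parities and both signs of the mean index at once, and its only input from index theory is Long's iteration formula.
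\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is about lower bounds for the number of simple closed Reeb orbits of a non-degenerate contact form. Abreu and Macarini \cite{AM26} recently obtained such a bound for contact manifolds whose positive equivariant symplectic homology is eventually periodic and lies in degrees of one parity. They also showed that the bound is attained precisely when all closed orbits have indices of the same parity. Our purpose is to give a short proof of this theorem.

We first recall the background. The model case is the standard sphere $S^{2n+1}$, where every Reeb flow is expected to have at least $n+1$ simple closed orbits. Long and Zhu \cite{LZ} proved this for non-degenerate convex hypersurfaces by means of their common index jump theorem. The bound was extended to non-degenerate dynamically convex forms by Gutt and Kang \cite{GKa}, and to all dynamically convex forms by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. In another direction, Duan, Liu, Long and Wang \cite{DLLW} kept non-degeneracy and replaced convexity by positivity of the mean indices and the absence of good orbits in a few degrees near zero. Their argument was carried over to prequantization bundles by Ginzburg, G\"urel and Macarini \cite{GGM}, and to mean indices of either sign in \cite{DLLW2}. Forms whose indices have a single parity were studied in \cite{Gu,AM24}. For results on prequantization bundles subsequent to \cite{AM26}, see \cite{Liu,Xie}.

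The proof in \cite{AM26} follows the scheme of \cite{DLLW,GGM}. It relies on the enhanced common index jump theorem \cite{DLW}, in the form \cite[Theorem 4.1]{GGM}, which supplies two recurrence times at which the indices deviate from the mean indices in opposite directions. At each of these times the iterates are sorted into five classes, two of which are split into four subclasses. The simple orbits are then collected in three groups, and the count is carried out separately according to the parity and the size of the excluded degree.

We replace this analysis by one identity. Suppose that $\ga_1,\dots,\ga_r$ are all the simple orbits, and let $E(x)$ be the Euler characteristic of the chain groups in degrees $[-x,x]$, where $x\geq n$. Choose $d$ and $k_i$ so that $\ga_i^{k_i}$ has mean index close to $\pm d$ and its eigenvalues on the unit circle are close to $1$. Then the reflection $k\mapsto k_i-k$ exchanges the iterates of $\ga_i$ whose index has modulus at most $x$ with those whose index has modulus at least $d-x$. Consequently $E(x)+E(d-x-1)$ is the signed count of the iterates of orders $1,\dots,k_i-1$ of all the $\ga_i$. Had we included the order $k_i$, this count would be a homological quantity. The difference consists of one term for each simple orbit, and this is how simple orbits get counted (Proposition \ref{prop:reflection}).

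For a form with indices of one parity, the identity gives the exact number of simple orbits. For a general form, it gives the lower bound after two applications of the Morse inequalities. We have not found the identity in the literature. Its closest relative is the cancellation between the iterates of orders $k_i-\ell$ and $k_i+\ell$ in \cite{GGM,AM26}. The other ingredients are known, and we credit them where they appear.

\section{Main results}
\label{sec:results}

\subsection{Multiplicity of closed orbits}

We work with a closed contact manifold $(M^{2n+1},\xi)$ of one of two kinds.
\begin{itemize}
\item[(F)] $M$ has a strong symplectic filling $W$ with $c_1(TW)=0$ for which $\Ho_1(M;\Q)\to\Ho_1(W;\Q)$ is the zero map.
\item[(NF)] $c_1(\xi)=0$, $\Ho_1(M;\Q)=0$, and $\xi$ is defined by some non-degenerate form that is \emph{index-admissible}, meaning that its contractible closed orbits have index greater than $3-n$.
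\end{itemize}
In either case the positive equivariant symplectic homology $\HC_*(M)$, with coefficients in the universal Novikov field $\Lambda$, is graded by the Conley--Zehnder index $\mu$. In case (NF) it is computed from index-admissible forms only, so in that case all non-degenerate forms below are required to be index-admissible.

Put $b_j=\dim\HC_j(M)$. The homology is \emph{periodic} if there are $P\in\N$ and an even $\Delta\in\N$ with $b_{j+\Delta}=b_j$ for all $j\geq P$. It is \emph{lacunary with parity $\delta$} if $b_j=0$ whenever $j\not\equiv\delta\pmod 2$. Its mean Euler characteristic is $\chi_+(M)=\lim_{k\to\infty}\frac1k\sum_{j=0}^k(-1)^jb_j$.

Let $\alpha$ be a non-degenerate contact form and $\#\PP_\alpha$ the number of its simple closed orbits. The mean index of a closed orbit $\ga$ is $\mi(\ga)=\lim\mu(\ga^k)/k$. An iterate $\ga^k$ of a simple orbit $\ga$ is \emph{good} if $\mu(\ga^k)\equiv\mu(\ga)\pmod 2$. The form $\alpha$ is \emph{lacunary} if all its closed orbits have indices of the same parity. Finally, condition (PD) of \cite{AM26} asks for at least one of the following:
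\begin{itemize}
\item[(a)] $\Delta=2$;
\item[(b)] $M$ is a prequantization $S^1$-bundle over a positive monotone symplectic manifold $B$ with $\Ho_{\mathrm{odd}}(B;\Q)=0$, whose minimal Chern number exceeds $1$ in case (NF);
\item[(c)] $M$ carries a non-degenerate lacunary contact form.
\end{itemize}

\begin{theorem}[Abreu--Macarini {\cite[Theorem 1]{AM26}}]
\label{thm:main}
Let $(M^{2n+1},\xi)$ satisfy {\rm (F)} or {\rm (NF)}. Suppose that $\HC_*(M)$ is non-zero, periodic, lacunary with parity $\delta$, finite-dimensional in each degree, and zero in all sufficiently negative degrees. Let $q$ be the least multiple of $\Delta$ with $q\geq P$, and set
\[
r_M=
\begin{cases}
2\big(-q\chi_+(M)-\sum_{j\leq q}b_j\big) & \text{if $\delta$ is odd},\\[2pt]
2\big(q\chi_+(M)-\sum_{j\leq q}b_j\big)+b_q & \text{if $\delta$ is even}.
\end{cases}
\]

Let $\alpha$ be a non-degenerate contact form, index-admissible in case {\rm (NF)}, whose closed orbits all have non-zero mean index. Suppose that, for some integer $p\geq0$ with $p\not\equiv\delta\pmod2$, no good closed orbit of $\alpha$ has index $p$ or $-p$. If $p>1$, suppose also that {\rm (PD)} holds. Then
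\[
\#\PP_\alpha\geq r_M,
\]
with equality if and only if $\alpha$ is lacunary.
\end{theorem}

\emph{From now on, $M$ is as in the first paragraph of Theorem \ref{thm:main}.}

\begin{remark}[Conventions]
We have made explicit two conventions of \cite{AM26}. The integer $p$ is non-negative, as in \cite[Theorem 5]{AM26}, from which the theorem is deduced there. In case (NF) the form in (c) is index-admissible, since \cite[Section 7]{AM26} computes $\HC_*(M)$ from it.
\end{remark}

\begin{remark}[Scope]
The proof also gives a lower bound when good orbits of index $\pm p$ are present, or when (PD) fails; see Theorem \ref{thm:ineq}. We do not revisit the other results of \cite{AM26}, such as the computation of $r_M$ in examples, and we use none of the lemmas of that paper.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:prelim} states the results we quote and rewrites $r_M$ in a convenient form. The reflection identity is proved in Section \ref{sec:recurrence}. Section \ref{sec:proofmain} reduces Theorem \ref{thm:main} to two statements, which are derived from the identity in Sections \ref{sec:proofineq} and \ref{sec:prooflac}. Section \ref{sec:questions} contains a question.

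\section{Preliminaries}
\label{sec:prelim}

\subsection{Equivariant symplectic homology}

For a non-degenerate form $\alpha$, the space $\HC_*(M)$ is the homology of a complex $\CC_*(\alpha)$ over $\Lambda$ which is generated by the good closed orbits and graded by $\mu$. See \cite[Proposition 3.3]{GG}, together with \cite[Section 2]{AGKM} for Novikov coefficients and \cite[Section 4.1.2]{BO} for case (NF). The trivializations that define $\mu$ come from a trivialization of the determinant line bundle, and are therefore compatible with iteration. We write $c_j=\dim\CC_j(\alpha)$.

Only to interpret alternative (b) of (PD), we also need the standard computation
\begin{equation}
\label{eq:preq}
b_j=\sum_{m\geq1}\dim\Ho_{n+j-m\nu}(B;\Q)
\end{equation}
for such a bundle. Here $\nu$ is the Robbin--Salamon index of a fiber, a positive even integer. The $m$-th summand is the contribution of the $m$-fold covered fibers to the Morse--Bott spectral sequence, which degenerates because it is concentrated in degrees of the parity of $n$. See \cite[Proposition 3.1]{GGM} and \cite[Proposition 2.1]{AM24}, where the summands corresponding to contractible orbits are recorded.

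\subsection{Morse inequalities}

Suppose that all $c_j$ are finite. For an integer $x\geq0$ put
\[
E(x)=\sum_{|j|\leq x}(-1)^{j-\delta}c_j,\qquad S(x)=\sum_{|j|\leq x}b_j .
\]
If $\rho_j$ is the rank of the differential on $\CC_j(\alpha)$, then $c_j=b_j+\rho_j+\rho_{j+1}$. Since the homology is lacunary, summing gives $E(x)-S(x)=(-1)^{x-\delta}(\rho_{-x}+\rho_{x+1})$. Thus
\begin{equation}
\label{eq:morse}
E(x)\geq S(x)\ \text{ if }x\equiv\delta\ (\mathrm{mod}\ 2),\qquad
E(x)\leq S(x)\ \text{ if }x\not\equiv\delta\ (\mathrm{mod}\ 2).
\end{equation}

\subsection{The iteration formula}

Let $\ga$ be a simple closed orbit of a non-degenerate form. By Long's formula (\cite[Section 8.3]{Lo}; see \cite[Theorem 2.1]{GKa} for this formulation), there are an integer $a$ and irrational numbers $\theta_1,\dots,\theta_e$, with $0\leq e\leq n$, such that for all $k\geq1$
\[
\mu(\ga^k)=ka+\sum_{s=1}^e\big(2\lfloor k\theta_s\rfloor+1\big)
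=k\mi(\ga)+\sum_{s=1}^e\big(1-2\{k\theta_s\}\big).
\]
Here $\{\cdot\}$ denotes the fractional part. In particular $|\mu(\ga^k)-k\mi(\ga)|\leq n$. Moreover, the parity of $\mu(\ga^k)$, and hence whether $\ga^k$ is good, depends only on the parity of $k$.

Suppose that $\mi(\ga)\neq0$. Put $\lambda=|\mi(\ga)|$, and define an odd function $f\colon\Z\setminus\{0\}\to\Z$ by $f(k)=\operatorname{sign}(\mi(\ga))\,\mu(\ga^k)$ for $k\geq1$. The function $1-2\{\cdot\}$ is odd on the irrationals. So, after changing the signs of the $\theta_s$ if $\mi(\ga)<0$, we have
\begin{equation}
\label{eq:f}
f(k)=k\lambda+\sum_{s=1}^e\big(1-2\{k\theta_s\}\big),\qquad |f(k)-k\lambda|\leq n
\qquad\text{for all }k\neq0 .
\end{equation}
For $k\geq1$ we have $f(k)>-n$. Hence, for $x\geq n$, the conditions $|\mu(\ga^k)|\leq x$ and $|\mu(\ga^k)|=x$ are equivalent to $f(k)\leq x$ and $f(k)=x$, respectively.

\subsection{Periodicity of the contact Betti numbers}

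Put $\kappa=(-1)^\delta\chi_+(M)$. Any $\Delta$ consecutive numbers $b_j$ with $j\geq P$ add up to $\kappa\Delta$. So $\kappa\Delta$ is an integer, and $\kappa x-S(x)$ is $\Delta$-periodic for large $x$. We can therefore define a function $R$ on $\Z$ by
\begin{equation}
\label{eq:R}
R(j)=\kappa d-S(x)-S(d-x-1),
\end{equation}
where $x\equiv j$ and $d\equiv0\pmod\Delta$, and $x$ and $d-x$ are large. The value does not depend on the choice of $x$ and $d$. With the same notation,
\begin{equation}
\label{eq:Rdiff}
R(j)-R(j-1)=b_{d-x}-b_x .
\end{equation}
Taking $j=0$ and $d=2x$ in \eqref{eq:R}, and using periodicity to pass from $x$ to $q$, we get
\begin{equation}
\label{eq:R0}
R(0)=2\big(\kappa x-S(x)\big)+b_x=2\Big(\kappa q-\sum_{j\leq q}b_j\Big)+b_q=r_M .
\end{equation}
The last equality holds for both parities because $b_q=0$ when $\delta$ is odd.

\section{Index recurrence and reflection}
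\label{sec:recurrence}

The next lemma is the elementary part of the index recurrence theorem \cite{GG,GGM}, which goes back to \cite{LZ,DLW}. As in \cite{GKa}, we derive it directly from the iteration formula. Given simple orbits $\ga_i$, we write $f_i$, $\lambda_i$ and $\theta_{is}$ for the data in \eqref{eq:f}.

\begin{lemma}
\label{lemma:rec}
Let $\ga_1,\dots,\ga_r$ be simple closed orbits with non-zero mean index, and let $m\geq0$ and $0<\eta<1$. There are arbitrarily large multiples $d$ of $\Delta$, and positive even integers $k_1,\dots,k_r$, such that for every $i$:
\begin{itemize}
\item[\rm (i)] $|k_i\lambda_i-d|<\eta$, and hence $|f_i(k_i)-d|\leq n$ and $f_i(k)\geq d-n$ for all $k\geq k_i$;
\item[\rm (ii)] for all $k\geq1$ with $k\neq k_i$ and all integers $y$ with $|y|\leq m$,
\[
f_i(k)\geq d+y\iff f_i(k-k_i)\geq y .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there is a sequence of integers $t\to\infty$ along which all the numbers $t/\lambda_i$ and $t\theta_{is}/\lambda_i$ tend to $0$ modulo $1$. Let $d=\Delta t$, and let $k_i$ be $\Delta$ times the integer nearest to $t/\lambda_i$. Then $k_i-d/\lambda_i\to0$, and therefore $k_i\theta_{is}\to0$ modulo $1$. Together with \eqref{eq:f}, this gives (i) for large $t$.

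For (ii), put $\ell=k-k_i$. Both $f_i(k)-d$ and $f_i(\ell)$ are within $n+1$ of $\ell\lambda_i$. If $|\ell|\lambda_i>m+n+1$, they are both greater than $m$ or both less than $-m$, so (ii) holds. For each of the finitely many remaining $\ell\neq0$, the integer
\[
f_i(k_i+\ell)-d-f_i(\ell)=(k_i\lambda_i-d)+2\sum_s\big(\{\ell\theta_{is}\}-\{\ell\theta_{is}+k_i\theta_{is}\}\big)
\]
tends to $0$, because the fractional part is continuous at the irrational number $\ell\theta_{is}$. So it vanishes for large $t$, and (ii) holds again.
\end{proof}

Let $r_+$ be the number of simple closed orbits all of whose iterates have index of parity $\delta$. Let $r_-$ be the number of those all of whose iterates have index of the opposite parity. The remaining simple orbits are those whose even iterates are not good.

\begin{proposition}[Reflection identity]
\label{prop:reflection}
Let $\alpha$ be a non-degenerate form with finitely many simple closed orbits, all of non-zero mean index. For every integer $x\geq n$ there are arbitrarily large multiples $d$ of $\Delta$ such that
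\begin{equation}
\label{eq:reflection}
r_+-r_-=\kappa d-E(x)-E(d-x-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ga_1,\dots,\ga_r$ be the simple orbits. All $c_j$ are finite by \eqref{eq:f}. Put $w_i(k)=(-1)^{\mu(\ga_i^k)-\delta}$ if $\ga_i^k$ is good and $w_i(k)=0$ otherwise. This weight depends only on the parity of $k$; let $\bar w_i=\frac12(w_i(1)+w_i(2))$ be its average. By the definitions,
\[
\sum_iw_i(2)=r_+-r_-,\qquad
E(y)=\sum_i\ \sum_{k\geq1,\ f_i(k)\leq y}w_i(k)\quad\text{for }y\geq n .
\]
By \eqref{eq:f}, $E(y)/y\to\sum_i\bar w_i/\lambda_i$ as $y\to\infty$. On the other hand $S(y)/y\to\kappa$. Letting $y\to\infty$ through each parity in \eqref{eq:morse}, we recover the resonance relation of \cite{GK}:
\begin{equation}
\label{eq:resonance}
\sum_i\bar w_i/\lambda_i=\kappa .
\end{equation}

Apply Lemma \ref{lemma:rec} with $m=x$, with $\eta\sum_i1/\lambda_i<1$, and with $d>2x$. By (i), if $k\geq k_i$ then $f_i(k)\geq d-x>x$, so $\ga_i^k$ contributes to neither $E(x)$ nor $E(d-x-1)$. If $0<k<k_i$, then (ii) gives
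\[
f_i(k_i-k)\geq d-x\iff f_i(-k)\geq-x\iff f_i(k)\leq x .
\]
Thus exactly one of two things happens: $\ga_i^k$ is counted in $E(x)$, or $\ga_i^{k_i-k}$ is counted in $E(d-x-1)$. These two iterates have the same weight, since $k_i$ is even. Therefore
\[
E(x)+E(d-x-1)=\sum_i\sum_{k=1}^{k_i-1}w_i(k)=\sum_ik_i\bar w_i-(r_+-r_-).
\]
It remains to see that $\sum_ik_i\bar w_i=\kappa d$, for which we round as in \cite[Lemma 5.1]{GGM}. Both sides are integers. By \eqref{eq:resonance} their difference is $\sum_i\bar w_i(k_i\lambda_i-d)/\lambda_i$, which has modulus less than $1$ by (i) and the choice of $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proofmain}

We deduce Theorem \ref{thm:main} from two statements, proved in the next two sections. Neither of them assumes (PD) or excludes orbits of a given index.

\begin{theorem}
\label{thm:ineq}
Let $\alpha$ be a non-degenerate form with finitely many simple closed orbits, all of non-zero mean index. For every integer $p\geq0$ with $p\not\equiv\delta\pmod2$,
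\[
r_+\geq R(p)-c_p-c_{-p}.
\]
\end{theorem}

\begin{theorem}
\label{thm:lac}
If $\alpha$ is a non-degenerate lacunary form, then $\#\PP_\alpha=R(j)$ for every $j\in\Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that $R(p)=r_M$. For $p=0$ this is \eqref{eq:R0}. For $p=1$ the homology vanishes in odd degrees, so $R(1)=R(0)$ by \eqref{eq:Rdiff}. For $p>1$ we show that each alternative in (PD) makes $R$ constant.
\begin{itemize}
\item[(a)] Since $x\equiv d-x\pmod2$, the right-hand side of \eqref{eq:Rdiff} vanishes.
\item[(b)] For $j>n$, the sum in \eqref{eq:preq} may be taken over all $m\in\Z$. The extended sum is $\nu$-periodic in $j$, and it is even in $j$ by Poincar\'e duality. So the right-hand side of \eqref{eq:Rdiff} vanishes when we take $d$ divisible by $\nu\Delta$.
\item[(c)] Apply Theorem \ref{thm:lac} to the lacunary form.
\end{itemize}

If $\alpha$ has infinitely many simple closed orbits, then $\#\PP_\alpha>r_M$. Otherwise, since $c_p=c_{-p}=0$, Theorem \ref{thm:ineq} gives
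\[
\#\PP_\alpha\geq r_+\geq r_M .
\]
If $\#\PP_\alpha=r_M$, it follows that $\#\PP_\alpha=r_+$. Then every closed orbit has index of parity $\delta$, so $\alpha$ is lacunary. Conversely, if $\alpha$ is lacunary, then $\#\PP_\alpha=R(0)=r_M$ by Theorem \ref{thm:lac}.
\end{proof}

\section{Proof of Theorem \ref{thm:ineq}}
\label{sec:proofineq}

Compare \eqref{eq:reflection} with \eqref{eq:R}: we would like to bound both terms $E$ from above by $S$. The two degrees have opposite parities, so \eqref{eq:morse} does this for only one of them. Moving the other degree by one costs $c_x+c_{-x}$, where $x\not\equiv\delta\pmod 2$. We first choose $x$ so that this cost is controlled by $r_-$, using an observation that also appears in Step 3 of \cite[Section 6]{AM26}.

\step{Step 1. There are arbitrarily large $x\equiv p\pmod\Delta$ with $c_x+c_{-x}\leq r_-+c_p+c_{-p}$.}

Apply Lemma \ref{lemma:rec} to all the simple orbits, with $m=p+1$, and put $x=d+p$. For large $d$, the number $c_x+c_{-x}$ counts the good iterates $\ga_i^k$ with $f_i(k)=x$.

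If such an iterate has $k=k_i$, then $\ga_i$ has a good even iterate with index of the parity of $p$. So $\ga_i$ is counted by $r_-$, and there are at most $r_-$ iterates of this kind.

If $k\neq k_i$, put $\ell=k-k_i$. Item (ii), with $y=p$ and $y=p+1$, gives $f_i(\ell)=p$. The orbit $\ga_i^{|\ell|}$ is good because $\ell\equiv k\pmod2$. Since $\{f_i(\ell),f_i(-\ell)\}=\{\pm\mu(\ga_i^{|\ell|})\}$, there are at most $c_p+c_{-p}$ such pairs $(i,\ell)$.

\step{Step 2. Reflection at $x-1$.}

Fix a large $x$ as in Step 1, and let $d$ now be a large multiple of $\Delta$ given by Proposition \ref{prop:reflection} for the integer $x-1$. Neither $x$ nor $d-x$ has parity $\delta$. Hence $E(x-1)=E(x)+c_x+c_{-x}$ and $S(d-x)=S(d-x-1)$, and \eqref{eq:morse} yields
\begin{align*}
r_+-r_-&=\kappa d-E(x-1)-E(d-x)\\
&\geq\kappa d-S(x)-S(d-x)-(c_x+c_{-x})\\
&=R(p)-(c_x+c_{-x})\\
&\geq R(p)-r_--c_p-c_{-p}.
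\end{align*}
Cancelling $r_-$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm:lac}}
\label{sec:prooflac}

Since $\alpha$ is lacunary, all its closed orbits are good and the differential vanishes. So $c_j=b_j$ for all $j$. As the homology is non-zero, all indices have parity $\delta$. The assumptions on $M$ also give $b:=\sup_jb_j<\infty$.

\step{Claim 1. The form $\alpha$ has finitely many simple closed orbits, all of non-zero mean index.}

The idea here is due to G\"urel \cite{Gu}. An orbit of zero mean index would have infinitely many iterates with index in $[-n,n]$, which is impossible since $c_j\leq b$. Now take any $r$ simple orbits. By Lemma \ref{lemma:rec}(i), for some $d$ each of them has an iterate whose index is within $n$ of $d$ or of $-d$. Hence $r\leq2(2n+1)b$.

\step{Claim 2. We have $\#\PP_\alpha=R(j)$ for every $j$.}

In the present case $E=S$, $r_+=\#\PP_\alpha$ and $r_-=0$. For large $x\equiv j\pmod\Delta$, Proposition \ref{prop:reflection} therefore reads $\#\PP_\alpha=\kappa d-S(x)-S(d-x-1)=R(j)$. \qed

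\section{Final questions}
\label{sec:questions}

Abreu and Macarini expect Theorem \ref{thm:main} to remain true when good orbits of index $\pm p$ are allowed. Theorem \ref{thm:ineq} shows that the bound then drops by at most $c_p+c_{-p}$. In our argument these orbits matter only in Step 1 of Section \ref{sec:proofineq}, which suggests the following question.

\medskip
\noindent{\bf Question:} Let $\alpha$ be a non-degenerate form with finitely many simple closed orbits, all of non-zero mean index. Are there arbitrarily large $x\not\equiv\delta\pmod2$ with $c_x+c_{-x}\leq r_-$?
\medskip

By Step 2, a positive answer would remove the hypothesis on the orbits of index $\pm p$ for every $M$ satisfying (PD), and in particular for the standard sphere.

\end{document}
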